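\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\QC}{\mathtt{QC}}
\newcommand{\qc}{\mathtt{qc}}
\newcommand{\dgSt}{\mathtt{dgSt}}
\newcommand{\dSt}{\mathtt{dSt}}
\newcommand{\st}{\mathit{st}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
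\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Rectification of derived Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dg stack is an algebraic stack carrying a quasi-coherent commutative dg
algebra. We prove that, in characteristic zero, inverting quasi-isomorphisms
of quasi-compact dg stacks with affine diagonal gives the $\infty$-category
of quasi-compact derived Artin stacks with affine diagonal. In particular,
every such derived stack is a closed substack of a classical one. There is
also a version for stacks of finite type. Over $\F_p$ we construct a derived
stack with truncation $B\Ga$ which has no such embedding.
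\end{abstract}
\maketitle

\section{Introduction}

\subsection{Dg stacks}
Derived moduli spaces have been described in two languages. In that of
Ciocan-Fontanine and Kapranov \cite{CK1,CK2}, a classical ambient space
carries a sheaf of commutative dg algebras. In that of To\"en, Vezzosi and
Lurie, spectra of dg algebras are glued up to coherent quasi-isomorphism.

To\"en and Vezzosi constructed a functor $\Theta$ from the first theory to
the second. They asked whether it is fully faithful on the homotopy category
of dg schemes, and noted that it extends to Artin dg stacks
\cite[3.3 and Remark 3.4]{TV}. They also pointed to two difficulties with
dg stacks \cite[1.2]{TV}: strict gluing seems too rigid, and the category
obtained by inverting quasi-isomorphisms is hard to describe.

We solve the comparison problem for Artin stacks which are {\sl geometric},
that is, quasi-compact with affine diagonal. We take dg stacks in a very
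rigid sense: a classical geometric stack $X^0$ with a strictly quasi-coherent
connective dg algebra whose component of degree zero is $\cO_{X^0}$.
Theorem~\ref{thm:main} says that, over a field of characteristic zero,
$\Theta$ induces an equivalence of $\infty$-categories
$$
\{\text{dg stacks}\}[\text{quasi-isomorphisms}^{-1}]\ \simeq\
\{\text{geometric derived stacks}\}.
$$
No presentation as a global quotient and no resolution property is assumed.
By Theorem~\ref{thm:ft}, dg stacks of finite type correspond in the same way
to derived stacks almost of finite type.

\subsection{Sheaves of algebras}
The first half of the proof keeps the ambient stack $S$ fixed. We show that
strict quasi-coherent dg algebras on $S$ present all connective commutative
algebras in its derived $\infty$-category (Theorem~\ref{thm:alg}). The method
is the one by which Hinich \cite{H.R}, following Lurie, rectifies operad
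algebras: both sides are monadic over modules, so it is enough to compare
free algebras.

This requires flat resolutions. We prove in Section~\ref{s:sheaves} that every
quasi-coherent sheaf on a geometric stack over $\Q$ is a quotient of a flat
one. For schemes this is known \cite[Lemma A.1]{EfP}. We know no reference for
stacks without the resolution property.

\subsection{Ambient stacks}
The second half produces the ambient stack (Theorem~\ref{thm:emb}). Thickening
an atlas to a classical scheme lowers the top homotopy sheaf of a derived stack
by one degree. This settles the case of a bounded structure sheaf, in any
characteristic.

For an unbounded structure sheaf the process never stops. After $m$ steps it
gives a solution only over the $m$-fold fibrewise join of the atlas. We then
show that, in characteristic zero and for large $m$, the algebra of functions
on this join has an augmentation (Proposition~\ref{prp:aug}). This is a
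multiplicative form of Mathew's descendability \cite[Section 3]{Ma}.

\subsubsection{Positive characteristic}
The hypothesis on the characteristic cannot be removed by passing to
simplicial rings. Theorem~\ref{thm:p} gives a derived stack almost of finite
type over $\F_p$ with no affine morphism to a classical geometric stack. The
example is inspired by the failure of left completeness for representations of
$\Ga$, found by Neeman \cite{N}; see also \cite{HNR}.

\subsection{Earlier work}
Particular moduli problems were realized by dg objects in
\cite{CK1,CK2,BCHR}, using projective embeddings and group quotients. The
closest general result is due to Pridham \cite{P}, who presents derived Artin
stacks by simplicial affine dg schemes. There the structure sheaf is cartesian
only up to quasi-isomorphism, and no ambient algebraic stack is provided. The
ambient space is discussed as an obstacle to gluing in \cite[1.2]{EP}. For the
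comparison in differential geometry see Carchedi \cite{Ca}.

We make no claim about stacks which are not geometric, and we do not assert
that the ambient stack can be chosen smooth.

\subsection{Conventions}
Complexes are graded homologically. Derived rings are simplicial commutative
rings up to weak equivalence. Over $\Q$ they are the connective
$E_\infty$-algebras, and are presented by connective commutative dg algebras
\cite[7.1.4.11]{HA}. Questions of size are handled by universes.

A derived stack $X$ is {\sl geometric} if its diagonal is affine and it has an
{\sl atlas}, that is, a smooth surjection $u:U\to X$ with $U$ affine. The map
$u$ is then affine. We call $X$ {\sl $n$-truncated} if $\cO(U)$ is, and
{\sl classical} if this holds for $n=0$. A morphism from a classical geometric
stack to $X$ has a contractible space of lifts to the truncation $X_\cl$. A
{\sl thickening} is an affine morphism which, locally, is surjective on
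$\pi_0$ with kernel consisting of nilpotent elements.

We write $\QC(X)$ for the stable $\infty$-category of quasi-coherent complexes.
For classical $S$, a {\sl sheaf} is an object of the abelian category $\qc(S)$
of quasi-coherent sheaves. Ext groups of sheaves in $\qc(S)$ and in $\QC(S)$
agree \cite[Theorem C.1]{HNR}. We use the following two theorems.
\begin{itemize}
\item[(A)] A classical geometric stack over a noetherian ring $\Lambda$ has an
affine morphism to a geometric stack of finite type over $\Lambda$. This is
Rydh's approximation theorem \cite{R}; affineness of the diagonal descends to
a finite stage of the approximation.
\item[(B)] If $S$ is a classical geometric stack of finite type over $\Q$,
there is $d$ such that $H^i(S,M)=0$ for all sheaves $M$ and all $i>d$
\cite[Theorem 1.4.2]{DG}.
\end{itemize}

\section{Models for sheaves}\label{s:sheaves}

On a quasi-compact scheme with affine diagonal, a sheaf has a finite \v Cech
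resolution. We construct a substitute for stacks over $\Q$.

\subsection{A vanishing theorem}
We will use the following form of Eklof's lemma.
\begin{itemize}
\item[(E)] Suppose a continuous tower of spectra, indexed by an ordinal, starts
with $0$ and has $c$-connective successive fibres. Then its limit is
$c$-connective.
\end{itemize}

\begin{prp}\label{prp:van}
Let $X$ be a geometric derived stack with $X_\cl$ of finite type over $\Q$.
There is $e\geq1$ such that $\RHom(F,M)$ is $(-e)$-connective for all flat
$F\in\QC(X)$ and all connective $M\in\QC(X)$.
\end{prp}
\begin{proof}
By (E), applied to the Postnikov tower of $M$, we may assume that $X$ is
classical and $M$ is a sheaf. Take $d$ as in (B) and put $e=d+1$. Fix an atlas
$U$. The ring $\cO(U)$ is countable. Call a sheaf countable if its module of
sections over $U$ is countable.

Suppose first that $F$ is countable. A sheaf on a noetherian stack is the
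filtered union of its coherent subsheaves \cite[15.4]{LMB}, so $F$ is the
union of an increasing sequence of coherent sheaves $F_n$. By flatness, the
inclusion $F_n\to F$ factors over $U$ through a free module of finite rank.
After passing to a subsequence, the same holds for $F_n\to F_{n+1}$. Hence the
maps of quasi-coherent sheaves
$$\mathcal{E}xt^j(F_{n+1},M)\to\mathcal{E}xt^j(F_n,M),\qquad j>0,$$
vanish. By (B) and the local-to-global spectral sequence, the tower
$\{\Ext^i(F_n,M)\}_n$ is pro-zero for $i>d$. The Milnor sequence gives
$\Ext^i(F,M)=0$ for $i>e$.

Now let $F$ be any flat sheaf. A countable set of sections over $U$ lies in a
countable subsheaf, and also in a countable pure submodule. Alternating these
two enlargements, we put it in a countable subsheaf which is pure over $U$.
Such a subsheaf is flat and has flat quotient. Thus $F$ is a transfinite
extension of countable flat sheaves, and (E) applies.
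\end{proof}

\subsection{A finite resolution}
A module $L$ over a ring is {\sl cotorsion} if $\Ext^i(F,L)=0$ for all flat $F$
and all $i>0$. Every module embeds in a cotorsion module with flat cokernel,
and is a quotient of a flat module with cotorsion kernel \cite{BEE}.

\begin{lem}\label{lem:res}
A classical geometric stack $S$ over $\Q$ has an atlas $u:U\to S$ and an exact
sequence
$$0\to\cO_S\to u_*L^0\to\dots\to u_*L^n\to0$$
in which the $L^j$ are flat sheaves on $U$.
\end{lem}
\begin{proof}
Such a sequence pulls back along affine morphisms. So by (A) we may assume
that $S$ is of finite type over $\Q$. Choose any atlas.

If $F$ is flat, the map $F\to u_*u^*F$ is injective with flat cokernel, since
$u$ is faithfully flat. Embed $u^*F$ in a cotorsion module $L$ with flat
cokernel. Then $L$ is flat, and $F\to u_*L$ is injective with flat cokernel.
Moreover $\Ext^i(F',u_*L)=\Ext^i(u^*F',L)=0$ for $F'$ flat and $i>0$.

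Start with $F=\cO_S$ and repeat this $n=e$ times. We get an exact sequence
$$0\to\cO_S\to u_*L^0\to\dots\to u_*L^{n-1}\to Z\to0$$
with $Z$ flat. For flat $F'$ we have
$\Ext^1(F',Z)=\Ext^{n+1}(F',\cO_S)=0$. Therefore $Z$ is a direct summand of
$u_*u^*Z$. Let $L$ be a countably infinite direct sum of copies of $u^*Z$. The
Eilenberg swindle gives $Z\oplus u_*L\cong u_*L$. It remains to add the
identity map of $u_*L$ to the last two terms.
\end{proof}

The sequence of the lemma is a bounded exact complex of flat sheaves, so it
stays exact after tensoring with any sheaf. Note also that
$M\otimes u_*L^j=u_*(u^*M\otimes L^j)$.

\begin{thm}\label{thm:flat}
Let $S$ be a classical geometric stack over $\Q$.
\begin{itemize}
\item[a)] Every sheaf on $S$ is a quotient of a flat sheaf.
\item[b)] The functor $\Psi:D(\qc(S))\to\QC(S)$ from the unbounded derived
$\infty$-category is an equivalence.
\end{itemize}
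\end{thm}
\begin{proof}
{\sl Assertion (a).}
Let $K$ be the homotopy category of complexes of sheaves which vanish in all
sufficiently negative degrees. Let $\cF\subset K$ consist of the complexes of
flat sheaves. Let $\cN\subset K$ consist of the acyclic complexes $N$ with
$\Hom_K(\cF,N)=0$. These are triangulated subcategories with
$\Hom_K(\cF,\cN)=0$. Hence the objects $P$ which fit in a triangle
$F\to P\to N$, with $F\in\cF$ and $N\in\cN$, form a triangulated subcategory
$\cT$.

We claim that $u_*M'\in\cT$ for each sheaf $M'$ on $U$. Resolve $M'$ by flat
modules with cotorsion syzygies, and let $Q$ be the augmented resolution. For
$F\in\cF$, every map $u^*F\to Q$ is null-homotopic. Indeed, one builds the
homotopy degree by degree from below, and the obstructions lie in $\Ext^1$
from a flat module to a syzygy. So $u_*Q\in\cN$, which proves the claim.

By Lemma~\ref{lem:res}, a sheaf $M$ has a finite right resolution $P$ by
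sheaves of the form $u_*M'$. Thus $P\in\cT$, and there is a quasi-isomorphism
$F\to P$ with $F\in\cF$. The complex $F$ is bounded below and exact in
negative degrees, so its sheaf of $0$-cycles is flat. This sheaf maps onto
$H_0(F)=M$.

{\sl Assertion (b).}
The functors $u^*$ and $u_*$ are exact on sheaves, and $\Psi$ commutes with
both. By adjunction, $\Psi$ is an equivalence on mapping spaces with target
$u_*M'$, for any complex $M'$ on $U$. By Lemma~\ref{lem:res}, every object of
either category is a finite extension of objects of this form. So $\Psi$ is
fully faithful, and then essentially surjective.
\end{proof}

\section{Rectification of algebras}

In this section $S$ is a classical geometric stack over $\Q$ with an atlas
$u:U\to S$.

\subsection{Model structures}
Let $\Mod^\st(S)$ be the category of complexes of sheaves in degrees $\geq0$,
and let $\Alg^\st(S)$ be the category of commutative algebras in it. We call
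an object {\sl flat} if its components are flat.

The category $\qc(S)$ is a Grothendieck category, so by
Theorem~\ref{thm:flat} it has a flat generator $F$. Let $I$ be the set of maps
$$0\to F,\qquad F[n-1]\to\operatorname{Cone}(\mathrm{id}_{F[n-1]})\quad(n\geq1).$$

\begin{prp}\label{prp:model}
The categories $\Mod^\st(S)$ and $\Alg^\st(S)$ have left proper combinatorial
model structures. The weak equivalences are the quasi-isomorphisms, and the
generating cofibrations are $I$ and $\Sym(I)$ respectively. Moreover:
\begin{itemize}
\item[a)] cofibrant modules are flat;
\item[b)] if $A\to B$ is a cofibration of algebras and $A$ is flat, so is $B$;
\item[c)] $\Sym$ is a left Quillen functor.
\end{itemize}
\end{prp}
\begin{proof}
We apply Smith's theorem in the form \cite[A.2.6.13]{HTT}. Both categories are
presentable. Quasi-isomorphisms form a perfect class, since homology commutes
with filtered colimits. Two conditions remain to be checked.

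First, let $g$ have the right lifting property with respect to the generating
cofibrations. Then $\Hom(F,g)$ is a surjection of complexes with acyclic
kernel. Since $F$ is a generator, so is $g$. Hence $g$ is a quasi-isomorphism.

Second, cobase change along a pushout $A\to B$ of a generating cofibration
must preserve quasi-isomorphisms. For modules this holds because $A\to B$ is
injective. For algebras, $B=A\otimes\Sym(F[n])$ as a graded algebra. The
filtration by symmetric degree has quotients $A\otimes\Sym^j(F[n])$, and
$\Sym^j(F[n])$ is flat. The condition follows, and so does (b).

A cofibration of modules is injective with flat cokernel, which gives (a).
Let $M\to N$ be a trivial cofibration. Then $N/M$ is a flat acyclic complex
which is bounded below, so it stays acyclic after any tensor product. The
injection $M^{\otimes j}\to N^{\otimes j}$ has a cokernel filtered by such
tensor products, so it is a quasi-isomorphism. Over $\Q$ the map
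$\Sym^jM\to\Sym^jN$ is a retract of it. This proves (c).
\end{proof}

\subsection{Comparison of monads}
Let $\Alg(S)$ be the $\infty$-category of connective commutative algebras in
$\QC(S)$. It is opposite to the $\infty$-category of derived stacks affine
over $S$. It is also the limit of the corresponding $\infty$-categories on the
\v Cech nerve of $u$. A strict algebra defines an object of this limit by
restriction. Writing $W$ for the quasi-isomorphisms, we get a functor
$$\Phi:\Alg^\st(S)[W^{-1}]\to\Alg(S).$$

\begin{thm}\label{thm:alg}
The functor $\Phi$ is an equivalence.
\end{thm}
\begin{proof}
We follow the plan of \cite[4.3]{H.R}. By Theorem~\ref{thm:flat} and
truncation, $\Mod^\st(S)[W^{-1}]=\QC(S)_{\geq0}$. Let $G^\st$ and $G$ be the
forgetful functors from the source and the target of $\Phi$ to this
$\infty$-category, so that $G^\st=G\Phi$. By the Barr--Beck--Lurie theorem in
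the form \cite[4.7.3.16]{HA}, it suffices to check the following.
\begin{itemize}
\item[1.] $G$ and $G^\st$ are conservative and have left adjoints.
\item[2.] Both $\infty$-categories of algebras have geometric realizations,
and $G$ and $G^\st$ preserve them.
\item[3.] The comparison map from the free algebra in $\Alg(S)$ to the image
of the free algebra in $\Alg^\st(S)[W^{-1}]$ is an equivalence.
\end{itemize}
The assertions about $G$ are standard \cite[3.1.3, 3.2.2, 3.2.3]{HA}.
Assertion 1 for $G^\st$ follows from Proposition~\ref{prp:model}.

{\sl Assertion 2.}
It is enough to see that $\Phi$ preserves colimits. The sheaf $u^*F$ generates
$\qc(U)$, because $u^*u_*M'\to M'$ is surjective for every $M'$. Give
$\Alg^\st(U)$ the model structure defined by this generator. Then $u^*$ is
left Quillen, so it induces a colimit preserving functor to
$\Alg^\st(U)[W^{-1}]=\Alg(U)$. This functor is $u^*\Phi$. The functor
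$u^*:\Alg(S)\to\Alg(U)$ is conservative and preserves colimits, so $\Phi$
preserves them too.

{\sl Assertion 3.}
Represent a module by a cofibrant, hence flat, complex $M$. Its tensor powers
are derived tensor powers. Over $\Q$, coinvariants of a symmetric group are
homotopy coinvariants. Thus the strict algebra $\Sym M$ is the free algebra on
$M$ in $\Alg(S)$.
\end{proof}

\section{Ambient stacks}

\subsection{Introduction}
The aim of this section is the following result.

\begin{thm}\label{thm:emb}
Let $X$ be a geometric derived stack over a noetherian ring $\Lambda$. Assume
that $X$ is $n$-truncated for some $n$, or that $\Lambda=\Q$. Then $X$ has an
affine morphism to a classical geometric stack over $\Lambda$.
\end{thm}

The proof is given in \ref{ss:proof-emb}, after three preparations.

\subsection{The affine case}
The first lemma is a form of the well-known pro-vanishing of Koszul homology.

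\begin{lem}\label{lem:koszul}
Let $\phi:R\to A$ be a map from a discrete noetherian ring to a derived ring.
If $f\in R$ maps to zero in $\pi_0A$, then $\phi$ factors through $R/f^N$ for
large $N$.
\end{lem}
\begin{proof}
The map $\phi$ factors through $K=R\otimes^L_{\Z[t]}\Z$, where $t$ maps to $f$
in $R$ and to $0$ in $\Z$. This ring is $1$-truncated, with $\pi_0K=R/f$ and
$\pi_1K=\Ann_R(f)$. Choose $N\geq2$ with $\Ann_R(f^{N-1})=\Ann_R(f^N)$, and
put
$$R'=R/f^N,\qquad K'=\tau_{\leq1}\bigl(R'\otimes^L_{\Z[t]/t^N}\Z\bigr).$$
Then $\pi_0K'=R/f$ and
$$\pi_1K'=\Ann_{R'}(f)/f^{N-1}R'=(\Ann_R(f)+f^{N-1}R)/f^{N-1}R.$$
By the choice of $N$ we have $\Ann_R(f)\cap f^{N-1}R=0$. So the natural map
$K\to K'$ is an equivalence of $R$-algebras, and $R\to K'$ factors through
$R'$.
\end{proof}

\begin{lem}\label{lem:aff}
Let $A$ be a derived $\Lambda$-algebra such that $(\pi_0A)_{\mathrm{red}}$ is
finitely generated over $\Lambda$. Then there is a thickening
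$\Spec A\to\Spec R$ over $\Lambda$ with $R$ discrete.
\end{lem}
\begin{proof}
Choose a map $\Lambda[x_1,\dots,x_s]\to A$ which is surjective onto
$(\pi_0A)_{\mathrm{red}}$. The kernel of this surjection has finitely many
generators, and a power of each vanishes in $\pi_0A$. Apply
Lemma~\ref{lem:koszul} to these powers in turn. We get a discrete ring $R'$
and a map $R'\to A$ which is an isomorphism on reduced rings.

For each nilpotent $a\in\pi_0A$ choose $m_a\geq1$ with $a^{m_a}=0$. A
null-homotopy of $a^{m_a}$ gives a map $\Z[t_a]/t_a^{m_a}\to A$. These rings
are flat over $\Z$. So their derived tensor product with $R'$ is the discrete
ring $R=R'[t_a]_a/(t_a^{m_a})$. The resulting map $R\to\pi_0A$ is surjective
and is an isomorphism on reduced rings.
\end{proof}

\subsection{Pushouts}
For classical stacks the next construction is in \cite[Appendix A]{Ha}.

\begin{lem}\label{lem:push}
Let $h:T\to X$ be an affine morphism and $g:T\to Z$ a thickening of geometric
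derived stacks. Assume that $Z$ is affine, or that $g$ is an isomorphism on
truncations. Let $X_0\to X$ be an atlas. Then there is a commutative square of
geometric derived stacks
$$
\begin{CD}
T @>g>> Z\\
@VhVV @VVV\\
X @>>> X'
\end{CD}
$$
and an atlas $X'_0\to X'$ with the following properties. The pullbacks of this
atlas to $X$, $T$ and $Z$ are $X_0$ and affine derived schemes $T_0$ and
$Z_0$, and
\begin{equation}\label{eq:push}
\cO(X'_0)=\cO(X_0)\times_{\cO(T_0)}\cO(Z_0).
\end{equation}
The map $X\to X'$ is a thickening, and $Z\to X'$ is affine.
\end{lem}
\begin{proof}
Put $T_0=T\times_XX_0$. This is an atlas of $T$, and we first extend it to
$Z$. Its truncation extends to an atlas of $Z_\cl$. In the second case this is
trivial. In the first it holds because smooth algebras lift along surjections
of rings \cite[07M8]{St}.

An atlas of $Z_\cl$ extends along the Postnikov tower to an atlas $Z_0$ of
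$Z$. Likewise, the isomorphism between the truncations of $T\times_ZZ_0$ and
$T_0$ lifts to an equivalence over $T$. In both cases the obstructions lie in
positive Ext groups from a vector bundle on an affine scheme, and so vanish.

Let $X_\bullet$, $T_\bullet$, $Z_\bullet$ be the \v Cech nerves. They consist
of affine derived schemes, and the maps from $T_\bullet$ to the other two are
cartesian. Define $X'_n$ by the analogue of (\ref{eq:push}).

We use Milnor patching \cite[16.2.0.2 and 16.2.3.1]{SAG}. It says that
connective modules on $X'_n$ are equivalent to pairs of connective modules on
$X_n$ and $Z_n$ identified on $T_n$. The inverse is given by fibre product,
and flat modules correspond to flat pairs. It follows that
$X_\bullet\to X'_\bullet$ and $Z_\bullet\to X'_\bullet$ are cartesian, and
that the face maps of $X'_\bullet$ are flat. The groupoid conditions hold for
$X'_\bullet$, as they can be tested after these two base changes.

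The ring $\pi_0\cO(X'_n)$ is a square-zero extension of the fibre product of
the three rings $\pi_0$. This has two consequences. First, $X_n\to X'_n$ is a
thickening. Second, the face maps are smooth. Indeed, smoothness over a fibre
product of rings along a surjection can be tested on the two factors
\cite[08KQ]{St}, and a flat map which is smooth modulo a square-zero ideal of
the base is smooth.

Let $X'$ be the quotient of the smooth affine groupoid $X'_\bullet$. The
remaining assertions follow by descent.
\end{proof}

\subsection{Augmentations}
The algebras in this subsection need not be connective. We write $B/\cO$ for
the cofibre of the unit of an algebra $B$.

\begin{prp}\label{prp:aug}
Let $X$ and $e$ be as in Proposition~\ref{prp:van}. Let $T$ be a commutative
algebra in $\QC(X)$ such that $T/\cO\simeq F[-m]$, with $F$ flat and $m>e$.
Then there is a map of commutative algebras $T\to\cO$.
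\end{prp}
\begin{proof}
Let $\cC_a\subset\QC(X)$ be the smallest class which contains $F'[-j]$ for all
flat $F'$ and $j\geq a$, and is closed under the following operations:
retracts, extensions, and colimits of sequences $0=P_0\to P_1\to\cdots$ with
all cofibres in the class. Then
$$\cC_{a+1}\subset\cC_a,\qquad\cC_a[1]=\cC_{a-1},\qquad
\cC_a\otimes\cC_b\subset\cC_{a+b}.$$
By Proposition~\ref{prp:van} and (E), $\RHom(P,\cO)$ is $(a-e)$-connective for
$P\in\cC_a$. In particular, every map from an object of $\cC_m$ to $\cO$ is
null.

We build $T$ by Tate's procedure of killing cycles. Put $B_0=\cO$. Given an
algebra map $B_i\to T$ with fibre $P_i$, put
$$B_{i+1}=B_i\otimes_{\Sym P_i}\cO.$$
The canonical null-homotopy of $P_i\to T$ defines $B_{i+1}\to T$. The induced
map $P_i\to P_{i+1}$ is null, so the colimit of the $B_i$ is $T$.

We claim that $B_i/\cO\in\cC_m$ for all $i$. Suppose this holds for $i$. Then
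$B_i\in\cC_0$. Also $P_i\in\cC_m$, since it is the fibre of
$B_i/\cO\to T/\cO$. The module $B_{i+1}$ has the Koszul filtration, with
quotients $B_i\otimes\Sym^j(P_i[1])$ for $j\geq0$. Its term of level one is
the cofibre of $B_i\otimes P_i\to B_i$. This term receives a map under $\cO$
from the cofibre $T$ of $P_i\to B_i$, and the cofibre of that map is
$(B_i/\cO)\otimes P_i[1]$. Hence $B_{i+1}/\cO$ has a filtration with quotients
\begin{gather*}
T/\cO\in\cC_m,\qquad (B_i/\cO)\otimes P_i[1]\in\cC_{2m-1},\\
B_i\otimes\Sym^j(P_i[1])\in\cC_{j(m-1)}\quad(j\geq2).
\end{gather*}
In the last line we used that, over $\Q$, a symmetric power is a retract of a
tensor power. Since $m\geq2$, all these objects lie in $\cC_m$. This proves
the claim.

Now suppose an augmentation $B_i\to\cO$ is given. Its restriction to
$P_i\in\cC_m$ is null, so it extends to $B_{i+1}$. Passing to the colimit we
get an augmentation of $T$.
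\end{proof}

\subsection{Proof of \ref{thm:emb}}\label{ss:proof-emb}

\subsubsection{Reduction to a truncation of finite type}
By (A) there is an affine morphism $X_\cl\to Y$, with $Y$ geometric of finite
type over $\Lambda$. Apply Lemma~\ref{lem:push} to this morphism and the
thickening $X_\cl\to X$. We get an affine morphism $X\to Y'$. By
(\ref{eq:push}), $Y'_\cl=Y$, and $Y'$ is $n$-truncated if $X$ is. Replacing
$X$ with $Y'$, we may assume that $X_\cl$ is of finite type over $\Lambda$.

\subsubsection{A sequence of thickenings}
We construct thickenings $X=X_0\to X_1\to\cdots$ with atlases $U_m\to X_m$
such that $U_m=X_m\times_{X_{m+1}}U_{m+1}$. Let $u:U=U_0\to X$ be any atlas.

Suppose $U_m$ is constructed. It is a thickening of $U$, so
Lemma~\ref{lem:aff} gives a thickening $U_m\to Z_m$ with $Z_m$ classical and
affine. Define $X_{m+1}$ and $U_{m+1}$ by applying Lemma~\ref{lem:push} to
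$X_m\leftarrow U_m\to Z_m$ and the atlas $U_m$. In particular,
\begin{equation}\label{eq:factor}
U_m\to X_{m+1}\ \text{ factors through the classical scheme }Z_m.
\end{equation}

\subsubsection{The truncated case}
Put $R_m=U_m\times_{X_m}U_m$. Formula (\ref{eq:push}) reads
$$\cO(U_{m+1})=\cO(U_m)\times_{\cO(R_m)}D,$$
where $D$ is smooth over $Z_m$ and hence discrete. The map
$\cO(U_m)\to\cO(R_m)$ is faithfully flat, so it is injective on homotopy
groups. The long exact sequence now shows that, for $i\geq1$, the group
$\pi_i\cO(U_{m+1})$ is a quotient of $\pi_{i+1}\cO(R_m)$.

Thus if $X_m$ is $r$-truncated with $r\geq1$, then $X_{m+1}$ is
$(r-1)$-truncated. If $X$ is $n$-truncated, $X_n$ is classical and we are done.

\subsubsection{The case $\Lambda=\Q$}
Put $Y_m=(X_m)_\cl$ and $N_m=X\times_{X_m}Y_m$. It is enough to find a section
of $N_m\to X$ for some $m$. Such a section is a morphism $X\to Y_m$ over
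$X_m$, and this is affine because both stacks are affine over $X_m$.

By (\ref{eq:factor}) there is a morphism $U_m\to Y_{m+1}$ over $X_{m+1}$. The
scheme $U_m\times_{X_m}Y_m=(U_m)_\cl$ is classical. So its two maps to
$Y_{m+1}$, through $U_m$ and through $Y_m$, are homotopic over $X_{m+1}$.
Restricting along $U\to U_m$ and $N_m\to Y_m$, we get a commutative square
over $X$
$$
\begin{CD}
U\times_XN_m @>>> N_m\\
@VVV @VVV\\
U @>>> N_{m+1}.
\end{CD}
$$
All its terms are affine over $X$. Let $A_m\in\QC(X)$ be the algebra of
functions on $N_m$, and put $E=u_*\cO_U$. The square amounts to an algebra map
\begin{equation}\label{eq:ghost}
A_{m+1}\to A_m\times_{A_m\otimes E}E.
\end{equation}

Define commutative algebras in $\QC(X)$ by
$$T_1=E,\qquad T_{m+1}=T_m\times_{T_m\otimes E}E.$$
The algebra $T_m$ consists of the functions on the $m$-fold fibrewise join of
$U$ over $X$. By induction, (\ref{eq:ghost}) gives algebra maps $A_m\to T_m$
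for all $m\geq1$.

The fibre of $\cO\to T_{m+1}$ is the tensor product of the fibres of
$\cO\to T_m$ and $\cO\to E$. Therefore
$$T_m/\cO\simeq(E/\cO)^{\otimes m}[1-m].$$
The module $E/\cO$ is flat, since $u$ is faithfully flat. For $m=e+2$,
Proposition~\ref{prp:aug} gives an augmentation of $T_m$. The composition
$A_m\to T_m\to\cO$ is the required section. \qed

\section{Rectification of stacks}

In this section $k$ is a field of characteristic zero. All stacks and their
products are taken over $k$. We denote by $\dSt$ the $\infty$-category of
geometric derived stacks.

\subsection{Construction of $\Theta$}

\begin{dfn}
A {\sl dg stack} is a pair $X=(X^0,\cO_X)$, where $X^0$ is a classical
geometric stack and $\cO_X\in\Alg^\st(X^0)$ has $\cO_{X^0}$ as its component
of degree zero. A morphism $X\to Y$ is a morphism $f:X^0\to Y^0$ together with
a map of algebras $f^*\cO_Y\to\cO_X$.
\end{dfn}

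With the evident $2$-isomorphisms, dg stacks form a $(2,1)$-category $\dgSt$.
An algebra $A\in\Alg^\st(S)$ defines a dg stack $\Spec_SA=(\Spec_SA_0,A)$.

Give affine dg schemes the topology induced by \'etale covers of their ambient
schemes. Sending an affine dg scheme to the derived spectrum of its algebra
respects \'etale descent. So this assignment extends to a colimit preserving
functor on sheaves of spaces. A dg stack is such a sheaf, and we get a functor
$$\Theta:\dgSt\to\dSt.$$
Explicitly, let $U_\bullet$ be the \v Cech nerve of an atlas of $X^0$. Then
$\Theta X$ is the quotient of the smooth groupoid $\Spec\cO_X(U_\bullet)$. In
particular, $\Theta(\Spec_SA)$ is the affine derived $S$-stack with algebra
$\Phi(A)$.

A {\sl quasi-isomorphism} of dg stacks is a morphism inducing isomorphisms on
the stacks $\Spec H_0(\cO)$ and on the homology sheaves. These are exactly the
morphisms inverted by $\Theta$. We denote their class by $W$.

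\begin{thm}\label{thm:main}
The functor $\Theta$ induces an equivalence $\dgSt[W^{-1}]\to\dSt$. More
generally, for any full subcategory $\cX\subset\dSt$ closed under
equivalences, it induces an equivalence $\Theta^{-1}(\cX)[W^{-1}]\to\cX$.
\end{thm}

The map $\Theta X\to X^0$ is a closed immersion. So every geometric derived
stack over $k$ is a closed substack of a classical geometric stack.

\subsection{Localization}\label{ss:loc}
Let $C$ be an $\infty$-category with a subcategory $W$ containing the
equivalences. Let $\Fun([n],C)^W$ be the $\infty$-category of chains of length
$n$ and transformations with components in $W$. We write $|-|$ for the
classifying space. By \cite[Theorem 3.8]{MG}, $C[W^{-1}]$ is the
$\infty$-category associated with the simplicial space
\begin{equation}\label{eq:rezk}
[n]\mapsto|\Fun([n],C)^W|.
\end{equation}

Call a functor $f:C\to D$ {\sl acyclic} if, for every $n$, all fibres of
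$\Fun([n],C)\to\Fun([n],D)$ are weakly contractible. This property is stable
under base change. The following is a version of Hinich's key lemma
\cite[1.3.6]{H.L}.

\begin{lem}\label{lem:key}
Let $f:C\to D$ be acyclic, and let $V$ be a subcategory of $D$ containing the
equivalences. Then $C[f^{-1}(V)^{-1}]\to D[V^{-1}]$ is an equivalence.
\end{lem}
\begin{proof}
If $V$ consists of the equivalences, acyclicity identifies (\ref{eq:rezk})
with the complete Segal space of $D$. The general case follows by the
universal property of localization, because every arrow of $D$ is equivalent
to the image of an arrow of $C$.
\end{proof}

\subsection{Proof of \ref{thm:main}}
Let $\cE$ be the $\infty$-category of affine morphisms $X\to S$ in $\dSt$ with
$S$ classical. Let $\cD$ be the $(2,1)$-category of dg stacks $X$ equipped
with an affine morphism $X^0\to S$ to a classical geometric stack.
Equivalently, $\cD$ consists of pairs $(S,A)$ with $A\in\Alg^\st(S)$. We have
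a commutative square whose vertical arrows forget $S$:
\begin{equation}\label{eq:square}
\begin{CD}
\cD @>{\widetilde\Theta}>> \cE\\
@V{q'}VV @VV{q}V\\
\dgSt @>{\Theta}>> \dSt.
\end{CD}
\end{equation}
We will show that $q$, $q'$ and $\widetilde\Theta$ are acyclic.

\subsubsection{The vertical arrows}
We start with an observation. Let $X\to S$ be affine and let $X\to S'$ be any
morphism in $\dSt$. Then $X\to S\times S'$ is affine, because $S'$ has affine
diagonal.

The fibre of $q$ over a chain $X_0\to\dots\to X_n$ consists of the chains
$S_\bullet$ of classical geometric stacks with a termwise affine map
$X_\bullet\to S_\bullet$. A product of classical stacks over a field is
classical. So, by the observation, this fibre has binary products.

The fibre is also nonempty. Apply Theorem~\ref{thm:emb} to $X_i$, viewed over
$\Q$, and extend scalars in the target to $k$. This gives affine morphisms
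$X_i\to Y_i$ over $k$ with $Y_i$ classical. Take
$S_i=Y_i\times\dots\times Y_n$, with the projections as transition maps.

A nonempty $\infty$-category with binary products is weakly contractible. So
$q$ is acyclic. The functor $q'$ is the base change of $q$ along
$X\mapsto X^0$, so it is acyclic too.

\subsubsection{The upper arrow}
Fix a chain $S_\bullet$ of classical geometric stacks, with maps
$f_i:S_i\to S_{i+1}$. Let $\cA(S_\bullet)$ be the category of collections
$$A_i\in\Alg^\st(S_i),\qquad f_i^*A_{i+1}\to A_i,$$
with termwise quasi-isomorphisms as morphisms. Let $\bA(S_\bullet)$ be the
space of analogous collections in the $\infty$-categories $\Alg(S_i)$, formed
with derived pullbacks. Acyclicity of $\widetilde\Theta$ means that
\begin{equation}\label{eq:chains}
|\cA(S_\bullet)|\to\bA(S_\bullet)
\end{equation}
is always an equivalence.

We use two standard facts about a left proper model category $M$; see
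\cite[7.6]{Ci}. The classifying space of its weak equivalences is the maximal
subgroupoid of $M[W^{-1}]$. For any object $B$, the model category $M_{B/}$
presents $M[W^{-1}]_{B/}$. Together with Theorem~\ref{thm:alg}, the first fact
proves (\ref{eq:chains}) for $n=0$. We proceed by induction on $n$.

Collections have functorial flat resolutions. Let $QA_n$ be a functorial
cofibrant replacement of $A_n$. Going downwards, define $QA_i$ by factoring
$f_i^*QA_{i+1}\to A_i$ functorially into a cofibration and a trivial
fibration. All $QA_i$ are flat by Proposition~\ref{prp:model}(b), and
$QA\to A$ is a natural quasi-isomorphism. Hence any full subcategory of
$\cA(S_\bullet)$ containing the flat collections has the same classifying
space as $\cA(S_\bullet)$.

Let $S'_\bullet$ be the chain $S_1\to\dots\to S_n$. Let
$\cA'\subset\cA(S'_\bullet)$ and $\cA''\subset\cA(S_\bullet)$ be the full
subcategories where $A_1,\dots,A_n$ are flat. Forgetting $A_0$ is a cartesian
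fibration $\cA''\to\cA'$. Its fibre is the category of quasi-isomorphisms in
$\Alg^\st(S_0)_{f_0^*A_1/}$.

Since $A_1$ is flat, $f_0^*A_1$ is the derived pullback. So the two facts and
Theorem~\ref{thm:alg} identify the classifying space of this fibre with the
corresponding fibre of $\bA(S_\bullet)\to\bA(S'_\bullet)$. Thus
$$\cA''\to\cA'\times_{\bA(S'_\bullet)}\bA(S_\bullet)$$
is a map of cartesian fibrations over $\cA'$ which is a weak homotopy
equivalence on each fibre. It is therefore a weak homotopy equivalence. By
induction $|\cA'|\simeq\bA(S'_\bullet)$, so the target has classifying space
$\bA(S_\bullet)$. This proves (\ref{eq:chains}).

\subsubsection{End of the proof}
Restrict the square (\ref{eq:square}) to the preimages of $\cX$. The three
functors remain acyclic. In each corner invert the arrows which become
equivalences in $\cX$. By Lemma~\ref{lem:key}, three sides of the square
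become equivalences, and hence so does the fourth. \qed

\subsection{Stacks of finite type}
A dg stack $X$ is {\sl of finite type} if $X^0$ is of finite type over $k$ and
the components of $\cO_X$ are coherent. A geometric derived stack is
{\sl almost of finite type} if its truncation is of finite type and its
homotopy sheaves are coherent.

\begin{thm}\label{thm:ft}
The functor $\Theta$ identifies the localization of dg stacks of finite type
at quasi-isomorphisms with the $\infty$-category of geometric derived stacks
almost of finite type.
\end{thm}

We need the following factorization.

\begin{lem}\label{lem:ft}
Let $X\to E$ be a morphism of dg stacks, with $E$ of finite type and
$\Theta X$ almost of finite type. Then it factors as $X\to X'\to E$, with
$X\to X'$ a quasi-isomorphism and $X'$ of finite type.
\end{lem}
\begin{proof}
By (A) choose an affine morphism $X^0\to Y$ with $Y$ geometric of finite type,
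and put $S=Y\times E^0$. Then $X=\Spec_SA$ for some $A$. The morphism to $E$
is given by a map $B\to A$, where $B$ is the pullback of $\cO_E$ to $S$. We
construct a dg subalgebra $C\subset A$ containing the image of $B$.

Let $C_0\subset A_0$ be a subalgebra of finite type mapping onto $H_0(A)$.
Suppose $C_0,\dots,C_{n-1}$ are chosen. The $C_0$-module
$d^{-1}(C_{n-1})\subset A_n$ contains the image of $B_n$, the products
$C_iC_{n-i}$ for $0<i<n$, and all $n$-cycles. It is the filtered union of its
coherent $C_0$-submodules. Choose one of them, $C_n$, so large that
\begin{itemize}
\item it contains the image of $B_n$ and the products above;
\item its cycles map onto $H_n(A)$;
\item $dC_n=C_{n-1}\cap dA_n$.
\end{itemize}
This is possible because $H_n(A)$ and $C_{n-1}\cap dA_n$ are coherent over
$C_0$. The last two conditions make $C\to A$ a quasi-isomorphism. Put
$X'=\Spec_SC$.
\end{proof}

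\begin{proof}[Proof of \ref{thm:ft}]
Let $\cX$ consist of the stacks almost of finite type. By
Theorem~\ref{thm:main}, it suffices to show that the inclusion of dg stacks of
finite type in $\Theta^{-1}(\cX)$ induces an equivalence of localizations. Let
$X_\bullet$ be a chain in $\Theta^{-1}(\cX)$. Let $J$ be the $(2,1)$-category
of termwise quasi-isomorphisms from $X_\bullet$ to chains of finite type. By
(\ref{eq:rezk}) and Quillen's Theorem A, it is enough to prove that $J$ is
weakly contractible.

Dg stacks of finite type have finite limits. So a finite diagram in $J$ gives
a map $X_\bullet\to E_\bullet$ to its limit. Use Lemma~\ref{lem:ft} to factor
$X_n\to E_n$ through $X'_n$. Going downwards, factor
$X_i\to E_i\times_{E_{i+1}}X'_{i+1}$ through $X'_i$. The chain $X'_\bullet$ is
a cone in $J$ on the given diagram. Thus $J$ is cofiltered, hence weakly
contractible.
\end{proof}

\section{Positive characteristic}

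\subsection{A stack with no ambient stack}
A strict model by simplicial algebras on a classical stack would, in
particular, give an affine morphism to that stack. The next result shows that
such models need not exist. It also shows that the hypothesis of
Theorem~\ref{thm:emb} cannot be dropped.

\begin{thm}\label{thm:p}
There is a geometric derived stack $X$, almost of finite type over $\F_p$ and
with $X_\cl=B\Ga$, which has no affine morphism to a classical geometric stack
over $\F_p$.
\end{thm}

\subsection{Proof of \ref{thm:p}}

\subsubsection{Representations of $\Ga$}
Put $S=B\Ga$. Sheaves on $S$ are the modules over the divided power algebra
$$\F_p[\gamma_0,\gamma_1,\dots]/(\gamma_0^p,\gamma_1^p,\dots)$$
in which each vector is killed by almost all $\gamma_r$. Let $\rho_r$ denote
restriction to the subalgebra $\F_p[\gamma_r]/(\gamma_r^p)$. It has two
properties.
\begin{itemize}
\item[1.] For all $r$ and $m$ there is a class $x_{r,m}\in\Ext^m(\cO_S,\cO_S)$
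with $\rho_r(x_{r,m})\neq0$.
\item[2.] Let $K\in\QC(S)$ be connective and bounded, with finite-dimensional
homology, and let $\delta:\cO_S[-1]\to K$ be a morphism. Then
$\rho_r(\delta)=0$ for all large $r$.
\end{itemize}

For the first, note that $\rho_r$ has an exact section, which lets the other
generators act by zero. This section preserves the trivial module, and the
trivial module over $\F_p[\gamma_r]/(\gamma_r^p)$ has nonzero self-extensions
in every degree.

For the second, represent $\delta$ by a roof of bounded complexes of
finite-dimensional representations. For large $r$ the element $\gamma_r$ kills
all their terms. Then $\rho_r(\delta)$ comes from the underlying morphism in
$D(\F_p)$, by letting $\gamma_r$ act by zero. That morphism vanishes, because
$H_{-1}(K)=0$.

\subsubsection{The construction}
The cotangent complex of $S$ over $\F_p$ is $L_S=\cO_S[-1]$. Up to isomorphism
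there are only countably many affine morphisms from $S$ to classical geometric
stacks of finite type over $\F_p$. List them as $f_m:S\to Y_m$, for $m\geq3$.

The complex $L_{S/Y_m}$ is connective and has finite-dimensional homology in
each degree. Consider the canonical map
$$\delta_m:L_S\to\tau_{\leq m-1}L_{S/Y_m}.$$
By property 2 we can choose $r(m)$ with $\rho_{r(m)}(\delta_m)=0$. Put
$$M=\bigoplus_{m\geq3}\cO_S[m-2].$$
This sum is also the product, since $\QC(S)$ is left complete. So there is a
morphism $\eta:L_S\to M[1]$ whose components
$\eta_m:\cO_S[-1]\to\cO_S[m-1]$ are the classes $x_{r(m),m}$.

Let $X$ be the square-zero extension of $S$ by $M$ classified by $\eta$. It is
a pushout as in Lemma~\ref{lem:push}, so it is geometric. Its truncation is
$S$, and each of its higher homotopy sheaves is $\cO_S$. Thus it is almost of
finite type. By construction, the composition $L_X|_S\to L_S\to M[1]$ is null.

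\subsubsection{End of the proof}
Suppose $X\to Y$ is affine, with $Y$ classical and geometric. By (A) we may
assume that $Y$ is of finite type. Then the restriction $S\to Y$ is $f_m$ for
some $m$.

The map $f_m^*L_Y\to L_S$ factors through $L_X|_S$, so its composition with
$\eta_m$ is null. Hence $\eta_m$ factors through $L_{S/Y_m}$. Its target is
$(m-1)$-truncated, so it even factors through $\delta_m$. This gives
$\rho_{r(m)}(\eta_m)=0$, contrary to the choice of $x_{r(m),m}$. \qed

\end{document}
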